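\documentclass[12pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\title{A short proof of balanced supersaturation for coplanar points in finite affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh and Luo proved a balanced supersaturation theorem for coplanar quadruples in $\F_q^3$, and used it to estimate the largest subset in general position of a random set of points. We give a short counting proof of their theorem. The proof is the same in every dimension, and it yields codegree bounds of optimal order, which are stronger than those they conjectured.
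\end{abstract}

\section{Introduction}\label{sec:intro}

Let $d\ge 2$ and let $q$ be a prime power. A \emph{$k$-flat} is a $k$-dimensional affine subspace of $\F_q^d$, and a \emph{hyperplane} is a $(d-1)$-flat. A set of points is \emph{in general position} if it meets every hyperplane in at most $d$ points. Extremal questions about such sets have a long history over the reals; see~\cite{BS,BMP,Erdos}.

Over $\F_q$, the largest such sets have size $\Theta(q)$. Erd\H{o}s (see~\cite{Roth}) observed that the moment curve $\{(x,x^2,\ldots,x^d):x\in\F_q\}$ is in general position, and a cover of the space by $q$ parallel hyperplanes gives the upper bound $dq$. Now keep each point of $\F_q^d$ independently with probability $p$, and write $\alpha(\F_q^d,p)$ for the largest size of a set in general position among the points kept. The study of this quantity for $d=2$ began with Roche-Newton and Warren~\cite{RW} and continued in~\cite{BR}. Chen, Liu, Nie, and Zeng~\cite{CLNZ} settled the planar case up to polylogarithmic factors and obtained partial results for $d\ge3$. Building on their work, Balogh and Luo~\cite{BL} formulated the expected answer.

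\begin{conjecture}[\cite{BL}]\label{conj:random}
For each $d\ge2$ there is $C>0$ such that, with high probability as $q\to\infty$,
\begin{enumerate}[(a)]
\item $\alpha(\F_q^d,p)=\Theta(pq^d)$ if $p=\omega(q^{-d})$ and $p=o(q^{-d+1/d})$;
\item $\Omega(q^{1/d}/\log q)\le\alpha(\F_q^d,p)\le O(q^{1/d}\log^2q)$ if $q^{-d+1/d}/\log q\le p<Cq^{-1+1/d}\log^2q$;
\item $\alpha(\F_q^d,p)=\Theta(pq)$ if $Cq^{-1+1/d}\log^2q\le p\le1$.
\end{enumerate}
\end{conjecture}

They reduced this to a supersaturation statement. For $U\subseteq\F_q^d$, let $\cS_i(U)$ be the family of affinely dependent $i$-subsets of $U$. Thus $\cS_{d+1}(U)$ consists of the $(d+1)$-subsets that lie in a hyperplane. For a hypergraph $\cH$, let $\Delta_i(\cH)$ be the largest number of edges that share $i$ common vertices.

\begin{conjecture}[Balanced supersaturation, \cite{BL}]\label{conj:sup}
For each $d\ge2$ there is $T>0$ such that, as $q\to\infty$, every $U\subseteq\F_q^d$ with $|U|\ge Tq$ admits a family $\cH_U\subseteq\cS_{d+1}(U)$ with
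\begin{enumerate}[(i)]
\item $|\cH_U|=\Omega(|U|^{d+1}/q)$;
\item $\Delta_i(\cH_U)=O\big(|U|^{d+1-i}/q^{1-\frac{i-1}{d}}\big)$ for $1\le i\le d$.
\end{enumerate}
\end{conjecture}

The case $d=2$ was proved in~\cite{CLNZ}, and the case $d=3$ is the main theorem of~\cite{BL}. The proof in~\cite{BL} distinguishes four cases, each with its own random construction and codegree estimates. Chen, Nie, Yu, and Zhang~\cite{CNYZ} later announced a proof for all $d$, so we claim no priority for the conjecture itself. Our purpose is to give a short proof, which establishes the following stronger statement.

\begin{theorem}\label{thm:main}
For each $d\ge2$ there are $T,c>0$ such that the following holds for every prime power $q$. If $U\subseteq\F_q^d$ and $n=|U|\ge Tq$, then there is $\cH_U\subseteq\cS_{d+1}(U)$ with
\[
|\cH_U|\ge \frac{c\,n^{d+1}}{q}\qquad\text{and}\qquad \Delta_d(\cH_U)\le\frac{2n}{q}.
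\]
\end{theorem}

An $i$-set lies in at most $n^{d-i}$ subsets of $U$ of size $d$, so this family satisfies
\begin{equation}\label{eq:codeg}
\Delta_i(\cH_U)\le \frac{2n^{d+1-i}}{q}\qquad\text{for } 1\le i\le d.
\end{equation}
This improves (ii) by a factor of $q^{(i-1)/d}$. By averaging, no family satisfying (i) has codegrees of smaller order.

\begin{corollary}\label{cor:both}
Conjectures~\ref{conj:random} and~\ref{conj:sup} hold for every $d\ge2$, and in particular for $d=3$.
\end{corollary}

The only outside result used for Theorem~\ref{thm:main} is Ramsey's theorem. The proof has one construction and needs no concentration inequalities or eigenvalue bounds. Three of its ideas come from earlier work. Counting along the $q+1$ hyperplanes through a $(d-2)$-flat appears in~\cite{CLNZ,BL}. Weighting a tuple inversely to the number of points in its span is a deterministic form of the sampling in~\cite{BL}, where flats are also classified by how many points they contain. Adding edges greedily while avoiding saturated sets follows Morris and Saxton~\cite{MS}. What replaces the case analysis of~\cite{BL} is the combination of Ramsey's theorem with the count in Claim~\ref{cl:key}. We know~\cite{CNYZ} only at the level of its abstract, and recall that it rests on a ``structure versus randomness'' lemma for point sets. We have therefore not compared the two proofs in detail, and some ideas may overlap.

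Section~\ref{sec:sup} contains the proof of Theorem~\ref{thm:main}. For completeness, Section~\ref{sec:random} gives the routine deduction of Corollary~\ref{cor:both}, and Section~\ref{sec:remarks} closes with two remarks.

\textbf{Notation.} We write $K_S$ for the affine span of a nonempty set $S$. Dependence and independence of point sets are meant in the affine sense. We abbreviate $S\cup\{x\}$ and $S\sm\{x\}$ to $S+x$ and $S-x$, and identify a hypergraph with its edge set. Implicit constants depend only on $d$.

\section{Balanced supersaturation lemma}\label{sec:sup}

We would like to extend an independent $d$-set $A$ by a point $y$ of $U\cap K_A$. If no $d$ points of $A+y$ are dependent, then any $d$ of them span the same hyperplane, and this symmetry controls the codegrees. The difficulty is that most choices of $y$ might lie in the span of a proper subset of $A$. We use Ramsey's theorem to find many sets $A$ for which, on average, this is rare.

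By Ramsey's theorem~\cite{Ramsey}, applied once for each $k$, there is an integer $R=R(d)\ge d$ with the following property. Whenever the subsets of an $R$-set are $2$-colored, it has a $d$-subset whose $k$-subsets all have the same color, for each $k$ with $2\le k\le d-1$. For $d=3$ one can take $R=6$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\eps=1/(12R^d)$ and $T=2\eps^{-d}$, so that $n\ge\max\{R,2d\}$. For nonempty $S\subseteq U$ and $1\le k\le d$, put
\[
n_S=|U\cap K_S|\qquad\text{and}\qquad t_k=\eps^{d+1-k}\,\frac nq .
\]
Call a $k$-set $S\subseteq U$ \emph{heavy} if $n_S\ge t_k$, and \emph{light} otherwise. Single points are light, because $t_1\ge2$. Call a $d$-set \emph{homogeneous} if any two of its nonempty subsets of equal size are both heavy or both light. Let $\cA$ be the family of $d$-subsets of $U$ that are independent, heavy, and homogeneous.

\begin{claim}\label{cl:many}
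$|\cA|+|\cS_d(U)|\ge10\eps n^d$.
\end{claim}

\begin{proof}
Every $R$-subset of $U$ contains a homogeneous $d$-set. By double counting, the number of homogeneous $d$-sets is at least $\binom nd/\binom Rd\ge(n/R)^d=12\eps n^d$.

It remains to discard the light independent $d$-sets. Each has the form $B+x$, where $B$ is an independent $(d-1)$-set and $x$ lies in a hyperplane through $K_B$ with fewer than $t_d=\eps n/q$ points of $U$. There are $q+1$ hyperplanes through $K_B$, so we discard at most $n^{d-1}(q+1)\eps n/q\le2\eps n^d$ sets.
\end{proof}

For $A\in\cA$, let $Y_A=U\cap\bigcup_{z\in A}K_{A-z}$ be the set of unwanted extensions. Note that $A\subseteq Y_A\subseteq U\cap K_A$.

\begin{claim}\label{cl:key}
$\displaystyle\sum_{A\in\cA}\frac{|Y_A|}{n_A}\le4\eps n^d$.
\end{claim}

\begin{proof}
Let $A\in\cA$ and $y\in Y_A$. In the unique expression of $y$ as an affine combination of $A$, some $z\in A$ has coefficient zero and some $x\in A$ has a nonzero coefficient. Let $k$ be the smallest size of a heavy subset of $A$, so $2\le k\le d$. Choose a $k$-set $S\subseteq A$ containing $x$ and $z$. By homogeneity,
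\[
\text{$S$ is heavy, while $S-x$ and $S-z$ are light.}
\]
Put $B=A-x$, $D=S-x$, and $F=K_S$. The choice of $x$ and $z$ gives $K_{A-z}=K_{B-z+y}$. Since $A$ is independent, it follows that
\begin{equation}\label{eq:recover}
x\in K_{S-z}=K_S\cap K_{A-z}=F\cap K_{B-z+y}.
\end{equation}

Fix one such tuple $(B,D,z,F,y,x)$ for each pair $(A,y)$. It determines the pair, since $A=B+x$. We count these tuples, each with weight $1/n_A$, by choosing their entries in order.
\begin{itemize}
\item As $z\in D\subseteq B$, there are at most $\binom{n}{d-1}(d-1)2^{d-2}\le2n^{d-1}$ choices for $(B,D,z)$. They determine $k=|D|+1$.
\item The flat $F$ contains $K_D$ and has dimension one larger. It has at least $t_k-t_{k-1}\ge t_k/2$ points of $U$ outside $K_D$, because $S$ is heavy and $D$ is light. Two such flats meet only in $K_D$, so there are at most $2n/t_k$ choices for $F$.
\item The hyperplane $K_A=K_{B\cup F}$ is now known, and hence so is $n_A$. There are at most $n_A$ choices for $y$, which cancels the weight $1/n_A$.
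\item By~\eqref{eq:recover}, the flat $K_{S-z}$ is now known. It contains $x$, and $S-z$ is light, so there are at most $t_{k-1}=\eps t_k$ choices for $x$.
\end{itemize}
The total weight is therefore at most $2n^{d-1}\cdot(2n/t_k)\cdot\eps t_k=4\eps n^d$.
\end{proof}

Next we give each $E\in\cS_{d+1}(U)$ the weight
\[
w(E)=\begin{cases}
1/n_E&\text{if every $d$-subset of $E$ is independent and $n_E\ge\eps n/q$,}\\
1/n&\text{otherwise.}
\end{cases}
\]
In both cases $w(E)\le q/(\eps n)$. For a $d$-set $A\subseteq U$, let $W(A)$ be the total weight of the members of $\cS_{d+1}(U)$ containing $A$. Those of the first kind have $K_E=K_A$, so there are at most $n_A$ of them, each of weight $1/n_A$. There are at most $n$ of the second kind. Hence $W(A)\le2$.

If $A\in\cS_d(U)$, then $W(A)=(n-d)/n\ge1/2$. If $A\in\cA$, then $A+y$ is of the first kind for every $y\in(U\cap K_A)\sm Y_A$, so $W(A)\ge1-|Y_A|/n_A$. Claims~\ref{cl:many} and~\ref{cl:key} now give
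\begin{equation}\label{eq:total}
(d+1)\sum_{E}w(E)=\sum_{A}W(A)\ge\frac{|\cS_d(U)|}{2}+|\cA|-4\eps n^d\ge\eps n^d .
\end{equation}

Finally, let $\cH_U\subseteq\cS_{d+1}(U)$ be maximal under inclusion subject to $\Delta_d(\cH_U)\le\lceil n/q\rceil$. In particular, $\Delta_d(\cH_U)\le 2n/q$. Call a $d$-set \emph{saturated} if it lies in exactly $\lceil n/q\rceil$ edges of $\cH_U$. There are at most $(d+1)|\cH_U|q/n$ saturated sets. By maximality, every $E\in\cS_{d+1}(U)$ either belongs to $\cH_U$ or contains a saturated set. Using~\eqref{eq:total} and $2(d+1)\le1/\eps$, we get
\[
\frac{\eps n^d}{d+1}\le\sum_Ew(E)\le|\cH_U|\cdot\frac{q}{\eps n}+\frac{(d+1)|\cH_U|q}{n}\cdot2\le\frac{2q}{\eps n}\,|\cH_U| .
\]
This proves the theorem with $c=\eps^2/(2d+2)$.
\end{proof}

\section{Proof of Corollary~\ref{cor:both}}\label{sec:random}

Conjecture~\ref{conj:sup} is immediate from Theorem~\ref{thm:main} and~\eqref{eq:codeg}. The passage to Conjecture~\ref{conj:random} is not new, and we follow~\cite{CLNZ,BL}. It uses the container theorem of Balogh, Morris, and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}, in the form given by Janzer and Sudakov.

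\begin{lemma}[{\cite[Corollary~2.8]{JS}}]\label{lem:container}
Let $\cG$ be a nonempty $s$-uniform hypergraph on $n$ vertices, and let $m,r$ be positive integers such that
\[
\Delta_i(\cG)\le\Big(\frac mn\Big)^{i-1}\frac{|\cG|}{r}\qquad\text{for }1\le i\le s.
\]
Then there is a family of at most $n^{sm}$ vertex sets, each of size at most $n-2^{-s(s+1)}r$, such that every vertex set containing no edge of $\cG$ is a subset of one of them.
\end{lemma}

\begin{proof}[Proof of Conjecture~\ref{conj:random}]
Let $T$ and $c$ be as in Theorem~\ref{thm:main}, and let $q$ be large. Write $X$ for the random set of points and $\alpha$ for $\alpha(\F_q^d,p)$.

\begin{claim}\label{cl:containers}
There is a family $\cC$ of $\exp(O(q^{1/d}\log^2q))$ sets, each of size less than $Tq$, such that every set in general position is a subset of a member of $\cC$.
\end{claim}

\begin{proof}
Suppose that $|U|=n\ge Tq$. Put $m=\lceil q^{1/d}\rceil$ and $r=\lfloor cn/2\rfloor$, so that $|\cH_U|/r\ge2n^d/q$. Then $\cH_U$ satisfies the hypothesis of Lemma~\ref{lem:container}: for $i\le d$ this follows from~\eqref{eq:codeg}, and for $i=d+1$ from $m^d\ge q$. We obtain at most $q^{d(d+1)m}$ sets of size $(1-\Omega(1))n$ such that every subset of $U$ in general position lies in one of them. Start from $U=\F_q^d$ and repeat this step on every set of size at least $Tq$. The process ends after $O(\log q)$ rounds, which gives the claim.
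\end{proof}

For (c), let $t=\lceil2eTpq\rceil$. The expected number of $t$-subsets of $X$ in general position is at most $|\cC|(eTqp/t)^t\le|\cC|2^{-t}$. This is $o(1)$ when $p\ge Cq^{-1+1/d}\log^2q$ and $C$ is large, so $\alpha<t$ with high probability. In the other direction, $pq\to\infty$, so with high probability $X$ contains at least $pq/2$ points of the moment curve.

For (a), we have $pq^d\to\infty$, so $|X|=(1+o(1))pq^d$ with high probability. There are at most $2q^d$ hyperplanes, so the expectation of $|\cS_{d+1}(X)|$ is at most
\[
2q^d\big(pq^{d-1}\big)^{d+1}=2pq^d\big(pq^{d-1/d}\big)^d=o(pq^d).
\]
Delete one point from each member of $\cS_{d+1}(X)$. By Markov's inequality, with high probability this leaves $(1-o(1))pq^d$ points, and they are in general position.

Since $\alpha$ is stochastically increasing in $p$, part (b) follows from (a) at $p=q^{-d+1/d}/\log q$ and (c) at $p=Cq^{-1+1/d}\log^2q$.
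\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The obstacle to $d\ge4$ described in~\cite{BL} is that the natural extensions of a tuple might nearly all contain a smaller dependent set. Claim~\ref{cl:key} shows that this does not happen on average over $\cA$. Homogeneity is what allows a single count to work in all dimensions: whichever points $x$ and $z$ the extension singles out, some minimal heavy subset of $A$ contains both.

The finiteness of the field enters Section~\ref{sec:sup} only in Claim~\ref{cl:many}, through the number of hyperplanes containing a $(d-2)$-flat. With fundamental circuits in place of affine combinations, the same proof applies to the dependent $(d+1)$-sets of any simple matroid on $n\ge Tq$ elements in which each flat of rank $d-1$ lies in at most $q+1$ flats of rank $d$. In particular, Theorem~\ref{thm:main} also holds in $d$-dimensional projective space over $\F_q$.

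\end{document}
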